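\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{R}
\DeclareMathOperator{\Div}{div}

\title[A short proof of the universal Bochner formula]
{A short proof of the universal Bochner formula for scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Hirsch's universal Bochner formula.
It takes place in a single orthonormal frame and uses only the Ricci identity,
one Lie bracket, and the orthogonality of symmetric and skew-symmetric matrices.
\end{abstract}

\maketitle

\section{Introduction}

Positive scalar curvature on a torus can be ruled out by stable minimal
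hypersurfaces \cite{SY}, by the Dirac operator \cite{GL}, or, in dimension three,
by the level sets of a harmonic map \cite{Stern}.
Hirsch \cite[Theorem~1.1]{Hirsch} recently found one pointwise inequality that
links the computations behind these arguments.

The purpose of this note is to give a simpler proof of his result:

\begin{theorem}[Hirsch]\label{thm main}
Consider $C^3$ functions $u_0,\dots,u_{n-2}$ with linearly independent
differentials on a Riemannian manifold $(M^n,g)$, and vector fields
$Z_0,\dots,Z_{n-1}$ related by
\begin{equation}\label{eq Z}
Z_m=|Z_{m+1}|\,\nabla_{\Sigma_m}u_m,\qquad 0\le m\le n-2.
\end{equation}
At every point $p$ where $\Div_{\Sigma_m}Z_m$ vanishes for $0\le m\le n-2$, one has
\begin{multline*}
2|Z_0|^{-1}\Delta|Z_0|-2\Delta_{\Sigma_{n-1}}\log|Z_{n-1}|\\
\ge \scal+|\nabla\log|Z_0||^2
+2\sum_{m=0}^{n-2}|Z_m|^{-1}\nabla^{\Sigma_m}_{\nu_{m+1}}
\bigl(\Div_{\Sigma_m}Z_m\bigr).
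\end{multline*}
\end{theorem}

In this statement $\scal$ is the scalar curvature of $\Sigma_0=M$, and $\Sigma_m$
is the fiber of $(u_0,\dots,u_{m-1})$ through the point under consideration.
The unit vector $\nu_{m+1}$ points along $\nabla_{\Sigma_m}u_m$.
The last field enters only through its length $|Z_{n-1}|$, which may be any
positive $C^2$ function and which determines $Z_0,\dots,Z_{n-2}$.

The proof in \cite[Section~2]{Hirsch}, the only earlier one known to us, descends
through the level sets one at a time.
It applies Bochner's formula to $u_m$ on $\Sigma_m$, converts Hessians into second
fundamental forms, and compares the Laplacians of $\Sigma_m$ and $\Sigma_{m+1}$.
It then assembles $\scal$ from the Ricci curvatures of all the $\Sigma_m$ by the
iterated Gauss equation of \cite{BHJ}.

We work instead with the Gram--Schmidt frame of $\nabla u_0,\dots,\nabla u_{n-2}$.
Curvature enters once, on $M$ itself, and the level sets are used only to compute
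a Lie bracket.
No Gauss equation, curvature of a level set, or comparison of Laplacians is needed.
The outcome is an identity that holds without any divergence assumption,
Theorem~\ref{thm identity}. It also contains the equality version
\cite[Theorem~2.5]{Hirsch} of Theorem~\ref{thm main}.

\subsection{Orthonormal frames and scalar curvature}

In any orthonormal frame, $\scal$ is an expression in the divergences of the frame
fields minus a quadratic form $Q$ in the connection coefficients
(Lemma~\ref{lem frame}).
This is well known. Versions appear in \cite[Theorem~1.1]{CLZ} and
\cite[Proposition~1]{Lott}, and our derivation is the case of line fields in
Rovenski's summation \cite{Rovenski} of Walczak's formula \cite{Walczak}.
The idea of choosing a special frame in order to give such a formula a sign
underlies Nester's proof of positive energy for three-dimensional initial data
\cite{NesterGauge,NesterEnergy}; his frame solves an elliptic system.

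Two properties of the Gram--Schmidt frame turn this formula into
Theorem~\ref{thm main}.
First, after scaling by $|Z_0|$, its divergences in $M$ are multiples of the
divergences $\Div_{\Sigma_m}Z_m$ (Lemma~\ref{lem bracket}).
The divergence-free case is due to Hirsch \cite[Theorem~1.5]{Hirsch}, who records
it as an analogy with harmonic spinors and does not use it to prove
Theorem~\ref{thm main}.
Second, the form $Q$, which is indefinite in general, is a sum of squares in this
frame (Lemma~\ref{lem squares}).
Our contribution is the observation that these two facts suffice.
All three lemmas are proved below.

\subsection{Spinors and level sets}

Since Theorem~\ref{thm identity} imposes no equation on the $u_m$, it also covers
systems with fewer functions: the missing ones can be chosen arbitrarily.

\begin{corollary}\label{cor}
Let $1\le s\le n-1$, and let $u_0,\dots,u_{s-1}$ be $C^3$ functions with linearly
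independent differentials.
Put $|Z_s|=1$ and define $Z_0,\dots,Z_{s-1}$ as in \eqref{eq Z}.
If $\Div_{\Sigma_m}Z_m$ vanishes identically for each $m<s$, then
\[
2\Delta|Z_0|\ge\frac{|\nabla Z_0|^2}{|Z_0|}
+\bigl(\scal-\scal_{\Sigma_s}\bigr)|Z_0|.
\]
\end{corollary}

The case $s=n-1$ is the Lichnerowicz-type inequality \cite[Theorem~1.4]{Hirsch}.
The case $s=n-2$ gives the pointwise inequality in \cite[Theorem~1.6]{Hirsch},
which extends Stern's formula \cite{Stern} to higher dimensions.

\section{Proof of Hirsch's formula}\label{sec proof}

Let $u_m$ and $Z_m$ be as in \eqref{eq Z}; the assumption on the divergences will
be used only at the very end.
Near a given point, put $e_m=\nu_{m+1}$ for $m\le n-2$, and let $e_{n-1}$ be a unit
field tangent to the curves $\Sigma_{n-1}$.
By the Gram--Schmidt process this is a $C^2$ orthonormal frame, and
$e_m,\dots,e_{n-1}$ span $T\Sigma_m$.
The direction of $Z_{n-1}$ is irrelevant, so we may take $Z_m=|Z_m|e_m$ for every $m$.

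Indices run from $0$ to $n-1$ unless stated otherwise. We write
\begin{gather*}
\Gamma_{ijk}=\langle\nabla_{e_i}e_j,e_k\rangle=-\Gamma_{ikj},\qquad
h_i=\Div e_i=\sum_k\Gamma_{kik},\qquad
Q=\sum_{i,j,k}\Gamma_{ijk}\Gamma_{jik},\\
f_m=\log|Z_m|,\qquad
D_m=|Z_m|^{-1}\Div_{\Sigma_m}Z_m=\Div_{\Sigma_m}e_m+e_m(f_m).
\end{gather*}

\begin{lemma}\label{lem frame}
We have $\scal+Q=-\sum_k\bigl(2e_k(h_k)+h_k^2\bigr)$.
\end{lemma}

\begin{proof}
For a $C^2$ vector field $X$, the product rule and the Ricci identity
$X^b(\nabla_a\nabla_b-\nabla_b\nabla_a)X^a=\Ric(X,X)$ give
\[
\Ric(X,X)+\nabla_aX^b\,\nabla_bX^a=\Div(\nabla_XX)-X(\Div X).
\]
Sum this over $X=e_0,\dots,e_{n-1}$. The left side becomes $\scal+Q$.
On the right side, $\sum_k\nabla_{e_k}e_k=-\sum_ih_ie_i$ has divergence
$-\sum_i\bigl(e_i(h_i)+h_i^2\bigr)$.
\end{proof}

\begin{lemma}\label{lem bracket}
We have $\Gamma_{ijk}=\Gamma_{jik}$ whenever $i,j>k$, and $D_i=h_i+e_i(f_0)$ for
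every $i$.
\end{lemma}

\begin{proof}
Let $i>k$ and $j\ge k$. The fields $e_i$ and $e_j$ are tangent to the level sets
$\Sigma_k$, hence so is their bracket.
Since $e_l(u_k)=0$ for all $l>k$, we get
\[
(\Gamma_{ijk}-\Gamma_{jik})\,e_k(u_k)=[e_i,e_j](u_k)=e_i\bigl(e_j(u_k)\bigr),
\]
where $e_k(u_k)=\exp(f_k-f_{k+1})$ by \eqref{eq Z}.
For $j>k$ the right side vanishes, which is the first claim.
For $j=k$ the equation reads $\Gamma_{kik}=e_i(f_{k+1}-f_k)$, so
\[
h_i=\sum_{k<i}\Gamma_{kik}+\sum_{k\ge i}\Gamma_{kik}
=e_i(f_i-f_0)+\Div_{\Sigma_i}e_i=D_i-e_i(f_0).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem squares}
We have $Q=\sum_m|\nabla^{\Sigma_m}e_m|^2$.
\end{lemma}

\begin{proof}
The term $\Gamma_{ijk}\Gamma_{jik}$ vanishes if $k\in\{i,j\}$.
Hence the terms of $Q$ whose smallest index is $m$ add up to
\[
\sum_{i,j>m}\Gamma_{ijm}\Gamma_{jim}
+\sum_{k>m}\Gamma_{mmk}^2
+2\sum_{j,k>m}\Gamma_{mjk}\Gamma_{jmk}.
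\]
The last sum is zero, because $\Gamma_{mjk}$ is skew in $j,k$, whereas
$\Gamma_{jmk}=-\Gamma_{jkm}$ is symmetric in $j,k$ by Lemma~\ref{lem bracket}.
By the same symmetry, the first sum is $\sum_{i,j>m}\Gamma_{imj}^2$.
The total is $\sum_{i,j\ge m}\Gamma_{imj}^2=|\nabla^{\Sigma_m}e_m|^2$.
\end{proof}

\begin{theorem}\label{thm identity}
With no assumption on the divergences $\Div_{\Sigma_m}Z_m$, we have
\begin{equation}\label{eq identity}
2|Z_0|^{-1}\Delta|Z_0|-|\nabla\log|Z_0||^2
=\scal+\sum_{m=0}^{n-1}\Bigl(2e_m(D_m)+D_m^2+|\nabla^{\Sigma_m}e_m|^2\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
The left side equals $2\Delta f_0+|\nabla f_0|^2$.
Expanding $\nabla f_0=\sum_me_m(f_0)e_m$ and substituting $e_m(f_0)=D_m-h_m$ from
Lemma~\ref{lem bracket}, we find
\begin{align*}
2\Delta f_0+|\nabla f_0|^2
&=\sum_m\Bigl(2e_m\bigl(e_m(f_0)\bigr)+2h_me_m(f_0)+e_m(f_0)^2\Bigr)\\
&=\sum_m\bigl(2e_m(D_m)+D_m^2\bigr)-\sum_m\bigl(2e_m(h_m)+h_m^2\bigr).
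\end{align*}
Now apply Lemmas~\ref{lem frame} and~\ref{lem squares}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
For $m\le n-2$ the function $\Div_{\Sigma_m}Z_m$ vanishes at $p$, so the product
rule gives
\[
e_m(D_m)=|Z_m|^{-1}\nabla^{\Sigma_m}_{\nu_{m+1}}\bigl(\Div_{\Sigma_m}Z_m\bigr)
\qquad\text{at }p.
\]
On the curves $\Sigma_{n-1}$, the field $e_{n-1}$ is differentiation by arc length.
Hence $D_{n-1}=e_{n-1}(f_{n-1})$ and
\[
e_{n-1}(D_{n-1})=\Delta_{\Sigma_{n-1}}\log|Z_{n-1}|.
\]
Insert these into \eqref{eq identity} and discard the squares on the right side.
\end{proof}

\section{The Lichnerowicz and Stern inequalities}

\begin{proof}[Proof of Corollary~\ref{cor}]
Near a given point, choose smooth functions $u_s,\dots,u_{n-2}$ so that
$du_0,\dots,du_{n-2}$ are linearly independent, and choose $|Z_{n-1}|$ so that
\eqref{eq Z} yields $|Z_s|=1$. This leaves $Z_0,\dots,Z_{s-1}$ unchanged.

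Section~\ref{sec proof} needs only a $C^2$ metric, so Theorem~\ref{thm identity}
applies to the manifold $\Sigma_s$ with the functions $u_s,\dots,u_{n-2}$.
As $|Z_s|=1$, it says that the terms with $m\ge s$ in \eqref{eq identity} add up to
$-\scal_{\Sigma_s}$. (If $s=n-1$, both quantities are trivially zero.)
For $m<s$ the function $D_m$ vanishes identically. Thus \eqref{eq identity} on $M$
becomes
\[
2|Z_0|^{-1}\Delta|Z_0|
=\scal-\scal_{\Sigma_s}+|\nabla f_0|^2+\sum_{m<s}|\nabla^{\Sigma_m}e_m|^2.
\]
Keep only the term $m=0$ of the sum, and use
$|\nabla f_0|^2+|\nabla e_0|^2=|Z_0|^{-2}|\nabla Z_0|^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHJ}
S.~Brendle, S.~Hirsch, and F.~Johne,
\emph{A generalization of Geroch's conjecture},
Comm. Pure Appl. Math. \textbf{77} (2024), 441--456.

\bibitem{CLZ}
X.~Cheng, A.~Lipa, and D.~Zhou,
\emph{Divergence identity for the scalar curvature and rigidity of Codazzi tensors},
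arXiv:2601.22437.

\bibitem{GL}
M.~Gromov and H.~B. Lawson,
\emph{Spin and scalar curvature in the presence of a fundamental group.~I},
Ann. of Math. (2) \textbf{111} (1980), 209--230.

\bibitem{Hirsch}
S.~Hirsch,
\emph{A universal Bochner formula for scalar curvature},
arXiv:2601.10618.

\bibitem{Lott}
J.~Lott,
\emph{Scalar curvature and Dirac operator for some singular spaces},
arXiv:2511.16064.

\bibitem{NesterGauge}
J.~M. Nester,
\emph{A gauge condition for orthonormal three-frames},
J. Math. Phys. \textbf{30} (1989), 624--626.

\bibitem{NesterEnergy}
J.~M. Nester,
\emph{A positive gravitational energy proof},
Phys. Lett. A \textbf{139} (1989), 112--114.

\bibitem{Rovenski}
V.~Rovenski,
\emph{Integral formulas for a Riemannian manifold with several orthogonal
complementary distributions},
arXiv:2008.01974.

\bibitem{SY}
R.~Schoen and S.-T. Yau,
\emph{On the structure of manifolds with positive scalar curvature},
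Manuscripta Math. \textbf{28} (1979), 159--183.

\bibitem{Stern}
D.~Stern,
\emph{Scalar curvature and harmonic maps to $S^1$},
J. Differential Geom. \textbf{122} (2022), 259--269.

\bibitem{Walczak}
P.~Walczak,
\emph{An integral formula for a Riemannian manifold with two orthogonal
complementary distributions},
Colloq. Math. \textbf{58} (1990), 243--252.

\end{thebibliography}

\end{document}
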